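\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\grad}{grad}
\newcommand{\na}{\nabla}
\newcommand{\dn}{d_{\nabla}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\calE}{\mathcal E}
\newcommand{\calD}{\mathcal D}

\begin{document}

\title[Cyclic F-systems, conservation laws and integrability]
{Cyclic F-systems, conservation laws and integrability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arsie and Lorenzoni on systems
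$u_t=X\circ u_x$ defined by a cyclic vector field on an F-manifold: locally
conservative systems are integrable and, in the analytic category, integrable
systems are locally conservative and have symmetries with arbitrary
non-characteristic Cauchy data. We regard the product as an endomorphism-valued
one-form $C$. Its compatibility with the natural connection is obtained by
evaluating one identity on the resolvent of $X$. The remaining compatibility
checks then reduce to $C\wedge C=0$. A single extension theorem gives the
symmetries on the tangent bundle and the conservation laws on the cotangent
bundle. We also recover the completeness of the hodograph method and the
generalised Novikov conjecture, including its non-local case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
An operator field $A$ on an $n$-dimensional manifold $M$ defines the
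\emph{system of hydrodynamic type}
\[
        u_t=A(u)\,u_x .
\]
For diagonal systems with distinct characteristic velocities, Tsarev \cite{T}
found the condition under which the linear equations for the symmetries are
compatible. He showed that the symmetries then produce the solutions, by the
generalised hodograph method, and that Hamiltonian systems satisfy his
condition, as Novikov had conjectured. S\'evennec \cite{S} proved that the
condition holds exactly when the system can be rewritten as $n$ conservation
laws.

\subsection{The non-diagonal case}
Lorenzoni, Pedroni and Raimondo \cite{LPR} considered systems
\begin{equation}\label{Fsys}
        u_t=X\circ u_x ,
\end{equation}
now called \emph{F-systems}, where $X$ is a vector field on an F-manifold
$(M,\circ,e)$. They expressed Tsarev's condition through the curvature $R$ of a
connection compatible with the product:
\begin{equation}\label{RC}
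        R(U,V)(W\circ Z)+R(V,W)(U\circ Z)+R(W,U)(V\circ Z)=0
        \qquad\forall\,U,V,W,Z.
\end{equation}
Lorenzoni, Perletti and van Gemst \cite{LPVG1,LPVG2,LPVG3} developed the theory
for regular F-manifolds, using David--Hertling coordinates. Arsie and Lorenzoni
\cite{AL} then replaced regularity by the weaker assumption that $X$ is cyclic,
which allows the Jordan type of $X\circ$ to vary from point to point.

\subsection{The cyclic case. Main results}
Our purpose is to give a simpler proof of their result. The terminology is
recalled in Section~\ref{secF}.

\begin{theorem}[{\cite[Theorems 3.2, 4.2 and 6.4]{AL}}]\label{main}
Let $X$ be a cyclic vector field on an F-manifold $(M,\circ,e)$.
\begin{enumerate}
\item[(i)] Exactly one torsionless connection $\na$ satisfies $\na e=0$ and
$\dn(X\circ)=0$. For this connection,
$(\na_U\circ)(V,W)=(\na_V\circ)(U,W)$ for all $U,V,W$.
\end{enumerate}
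Call \eqref{Fsys} \emph{integrable} if the curvature of $\na$ satisfies
\eqref{RC}, and call a vector field $Y$ a \emph{symmetry} if $\dn(Y\circ)=0$.
\begin{enumerate}
\item[(ii)] Suppose that the data are analytic and that \eqref{Fsys} is
integrable. Let $\gamma$ be an embedded analytic curve whose tangent at a point
$p$ is invertible for $\circ$. Near $p$, every analytic vector field along
$\gamma$ extends to a unique analytic symmetry. Hence local analytic symmetries
depend on $n$ arbitrary analytic functions of one variable.
\item[(iii)] If \eqref{Fsys} is locally conservative, then it is integrable.
For analytic data the converse holds.
\end{enumerate}
\end{theorem}

We keep two elementary ingredients of \cite{AL}: the linear algebra that
produces $\na$, which is also used in \cite{AL2}, and the application of the
Cauchy--Kowalevski theorem one variable at a time. The long computations are
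replaced as follows. Here $C$ is the one-form $U\mapsto C_U=U\circ$.
\begin{itemize}
\item The symmetry of $\na\circ$ takes five lemmas and two propositions in
\cite[\S\S3.2--3.3]{AL}, including an induction on the powers of $X$. We derive
the single identity \eqref{key} and evaluate it on $(e-\lambda X)^{-1}$.
\item The core of the proof of (ii) in \cite{AL} is the term-by-term expansion
of a commutator of differential operators. We obtain its vanishing, without
expanding it, from the one-line identity \eqref{syzygy}.
\item That identity holds on any vector bundle, so the converse in (iii) needs
no further analysis. In \cite{AL} this converse rests on Remark~4.4, where the
required existence result is stated without details. Another route to it is to
combine (ii) with the duality theory of operator Frobenius algebras of Bolsinov,
Konyaev and Matveev \cite{BKM}, which we do not need.
\item Condition \eqref{RC} can be tested on \emph{any} torsionless connection
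for which $X\circ$ is closed (Proposition~\ref{change}). A conservative system
has a flat one, and a Hamiltonian system has a Levi-Civita one. This replaces
both the Hessian computations of \cite[\S6]{AL} and the passage through
Riemannian F-manifolds in \cite[\S5]{AL}.
\end{itemize}

Several of the ideas involved are older. Viewing the product as a Higgs field is
standard for Frobenius manifolds. For flat F-manifolds, the calculus of
vector-valued forms used here appears in \cite{AL0}. The invariance of
\eqref{RC} under the changes of connection that occur below is
\cite[Proposition 1.12]{ABLR}; we reprove it, and observe that cyclicity forces
the change to be of that type. The affine structure of a conservative system is
central to \cite{S}; see also \cite{LW}. Propagating equations by differentiating
their error term is the mechanism behind the Cartan--K\"ahler theorem
\cite{BCGGG}. None of these results is assumed: beyond standard calculus on
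manifolds, the proof of Theorem~\ref{main} uses only the linear
Cauchy--Kowalevski theorem.

\medskip
\noindent\textbf{Remarks on notation}. The data may be smooth, real analytic or
holomorphic, and ``analytic'' covers the last two cases. In a wedge product of
bundle-valued forms, the values are composed in the order written. Thus
$(\alpha\wedge\beta)(U,V)=\alpha(U)\beta(V)-\alpha(V)\beta(U)$ for one-forms,
while the product of a one-form and a two-form is a cyclic sum of three terms.
Let $\na$ be a connection with curvature $R$ on a bundle $\calE$. Its exterior
covariant derivative $\dn$ obeys the graded Leibniz rule and
\begin{equation}\label{rules}
        \dn\na y=Ry,\qquad
        \dn\dn S=R\wedge S-S\wedge R,\qquad
        R^{\na+S}=R+\dn S+S\wedge S,
\end{equation}
for sections $y$ and $\End(\calE)$-valued one-forms $S$. In the expressions
$\dn A$ and $\dn(Y\circ)$, an operator field is regarded as a $TM$-valued
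one-form:
\[
        (\dn A)(U,V)=\na_U(AV)-\na_V(AU)-A[U,V].
\]

\section{Cyclic F-manifolds}\label{secF}

\begin{definition}[\cite{HM,AL}]
An \emph{F-manifold} $(M,\circ,e)$ carries on its tangent bundle a commutative
associative product with unit $e$ such that
\begin{equation}\label{HM}
        \Lie_{U\circ V}(\circ)=U\circ\Lie_V(\circ)+V\circ\Lie_U(\circ)
        \qquad\forall\,U,V.
\end{equation}
Given a vector field $X$, put $A:=X\circ$. We say that $X$ is \emph{cyclic} if
$e,Ae,\dots,A^{n-1}e$ is a frame. The system \eqref{Fsys} is \emph{locally
conservative} if near each point there are coordinates $h^1,\dots,h^n$ and
functions $F^1,\dots,F^n$ with $A^*dh^a=dF^a$, so that the system reads
$\partial_th^a=\partial_xF^a$.
\end{definition}

The operators $C_U=U\circ$ commute with each other. For the
$\End(TM)$-valued one-form $C$ this means
\begin{equation}\label{CC}
        C\wedge C=0 .
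\end{equation}
In the same notation, condition \eqref{RC} is $R\wedge C=0$.

From now on $X$ is cyclic. The following observation is used repeatedly in
\cite{AL}.

\begin{lemma}\label{cyc}
Let $b$ be a bilinear map on $T_pM$, with values in any vector space, such that
$b(AU,V)=b(U,AV)$ for all $U,V$. Then $b(U,V)=b(e,U\circ V)$.
\end{lemma}

\begin{proof}
Write $U=q(A)e$ with $q$ a polynomial. Then $C_U=q(A)$, and
$b(q(A)e,V)=b(e,q(A)V)$.
\end{proof}

\section{The natural connection}

Propositions~\ref{exist} and~\ref{compat} together give Theorem~\ref{main}(i).

\subsection{Existence and uniqueness}
If $\na$ and $\na'=\na+S$ are torsionless, then $S(U,V)$ is symmetric and
\begin{equation}\label{dAS}
        (d_{\na'}A-\dn A)(U,V)=S(U,AV)-S(AU,V).
\end{equation}

\begin{proposition}\label{exist}
There is a unique torsionless connection $\na$ with $\na e=0$ and $\dn A=0$.
It is analytic if the data are.
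\end{proposition}

\begin{proof}
We argue as in \cite{AL}. In a chart, the two conditions are
$n^2+n\binom n2=n\binom{n+1}2$ linear algebraic equations for the same number of
symbols $\Gamma^k_{ij}=\Gamma^k_{ji}$. By \eqref{dAS}, the homogeneous equations
are $S(e,\cdot)=0$ and $S(AU,V)=S(U,AV)$. They force $S=0$ by Lemma~\ref{cyc}.
Cramer's rule gives a unique solution, of the same class as the data, and the
local solutions agree on overlaps.
\end{proof}

This is the \emph{natural connection} of $X$. On $TM$, the symbols $\na$ and $R$
will refer to it.

\subsection{Compatibility with the product}
In this subsection we write $UV$ for $U\circ V$, and we put $T_U:=\na_U(\circ)$
and $D:=\dn C$. Each $T_U$ is a symmetric bilinear map. Since $\na$ is
torsionless, the Leibniz rule gives
\begin{align}
D(U,V)W&=T_U(V,W)-T_V(U,W),\label{Ddef}\\
\dn(Y\circ)(U,V)&=D(U,V)Y+V\,\na_UY-U\,\na_VY,\label{dY}\\
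\Lie_Y(\circ)(V,W)&=T_Y(V,W)-\na_{VW}Y+V\,\na_WY+W\,\na_VY.\label{LieT}
\end{align}

\begin{proposition}\label{compat}
The natural connection satisfies $\dn C=0$.
\end{proposition}

\begin{proof}
\emph{Part 1: the unit.}
Taking $U=V=e$ in \eqref{HM} gives $\Lie_e(\circ)=0$, so $T_e=0$ by \eqref{LieT}.
Differentiating $eV=V$ gives $T_U(e,V)=0$. Hence
\begin{equation}\label{De}
        D(e,\cdot)=0 .
\end{equation}
The left-hand side of \eqref{dY} vanishes for $Y=X$. Setting $V=e$ we find
$\na_UX=U\,\na_eX$. The last two terms of \eqref{dY} therefore cancel for all
$U,V$, and $D(U,V)X=0$, that is,
\begin{equation}\label{DX}
        T_U(X,V)=T_V(X,U).
\end{equation}

\smallskip
\noindent\emph{Part 2: a quadratic identity.}
Fix $Q\in T_pM$ and extend it to a vector field with $\na Q=0$ at $p$. By
\eqref{LieT} and \eqref{DX}, at $p$ we have
\[
        \Lie_Q(\circ)=T_Q,\qquad \na_U(XQ)=Q\,\na_UX+T_Q(X,U).
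\]
Evaluate $\Lie_{XQ}(\circ)-Q\,\Lie_X(\circ)=X\,\Lie_Q(\circ)$ on $(Q,W)$, using
\eqref{LieT}. The terms containing $\na X$ cancel, and what remains is
\[
\begin{split}
T_{XQ}(Q,W)-Q\,T_X(Q,W)+Q\,T_Q(X,W)&\\
        =T_Q(X,QW)+X\,T_Q(Q,W)&-W\,T_Q(X,Q).
\end{split}
\]
The right-hand side equals $T_Q(XQ,W)$, as one sees by applying $\na_Q$ to
$(XQ)W=X(QW)$. By \eqref{Ddef} we have proved
\begin{equation}\label{key}
        D(XQ,Q)=C_Q\,D(X,Q)\qquad\forall\,Q\in T_pM .
\end{equation}

\smallskip
\noindent\emph{Part 3: the resolvent.}
For small $\lambda\ne0$ take
$Q=(e-\lambda X)^{-1}=\sum_{k\ge0}\lambda^kA^ke$. Then $\lambda XQ=Q-e$, so the
left-hand side of \eqref{key} vanishes by skew-symmetry and \eqref{De}. Since
$C_Q$ is invertible, $D(X,Q)=0$. Expanding in $\lambda$ gives $D(X,A^ke)=0$ for
all $k$, hence $D(X,\cdot)=0$.

Now \eqref{key} says that $D(AQ,Q)=0$ for every $Q$. Polarising, we get
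$D(AU,V)=D(U,AV)$. By Lemma~\ref{cyc} and \eqref{De}, $D(U,V)=D(e,UV)=0$.
\end{proof}

\begin{corollary}\label{cons}
We have $C\wedge R=R\wedge C$. Moreover, $Y$ is a symmetry if and only if
$\na Y=CZ$ for some vector field $Z$, that is, $\na_UY=U\circ Z$ for all $U$.
\end{corollary}

\begin{proof}
The first claim is $\dn\dn C=0$. By \eqref{dY}, $Y$ is a symmetry if and only if
$V\,\na_UY=U\,\na_VY$ for all $U,V$. This holds when $\na Y=CZ$. Conversely,
setting $V=e$ gives $\na Y=CZ$ with $Z=\na_eY$.
\end{proof}

\subsection{Changing the connection}
The connection $\na'$ in the next statement need not preserve $e$ or be
compatible with the product.

\begin{proposition}\label{change}
Let $\na'$ be a torsionless connection with $d_{\na'}A=0$, and let $R'$ be its
curvature. Then $R'\wedge C=R\wedge C$.
\end{proposition}

\begin{proof}
Put $S=\na'-\na$. By \eqref{dAS} and Lemma~\ref{cyc}, $S(U,V)=B(U\circ V)$ for
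the operator field $B=S(e,\cdot)$. Thus $\na'=\na+BC$. Since $\dn C=0$,
formula \eqref{rules} gives
\[
        R'=R+(\na B+BCB)\wedge C .
\]
Multiply on the right by $C$ and use \eqref{CC}.
\end{proof}

\section{Cauchy--Kowalevski construction of the symmetries}

In this section all data are analytic. We use the Cauchy--Kowalevski theorem in
the following form (see \cite[\S9.4]{Ho} or \cite[Chapter III]{BCGGG}): a linear
system $\partial_sy=\sum_ia_i(s,x)\,\partial_{x^i}y+b(s,x)\,y$ with analytic
matrix coefficients has exactly one analytic solution germ with a given analytic
restriction to $s=0$.

\subsection{An extension theorem on vector bundles}

\begin{theorem}\label{ext}
Let $\calE\to M$ be a vector bundle with a connection $\na$ of curvature
$R^\calE$, and let $\Phi$ be an $\End(\calE)$-valued one-form with
\begin{equation}\label{three}
        \Phi\wedge\Phi=0,\qquad \dn\Phi=0,\qquad \Phi\wedge R^\calE=0 .
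\end{equation}
Let $\gamma$ be an embedded curve such that $\Phi(\dot\gamma)$ is invertible at a
point $p$. Near $p$, every section of $\calE$ along $\gamma$ has a unique
extension $y$ such that $\na y=\Phi z$ for some section $z$.
\end{theorem}

\begin{proof}
Choose coordinates centred at $p$ in which $\gamma$ is the $x^1$-axis, and let a
subscript $i$ denote evaluation on $\partial_i$. The operators $\Phi_i$ commute,
and $\Phi_1$ is invertible near $p$. For an arbitrary section $y$ put
\[
        z:=\Phi_1^{-1}\na_1y,\qquad \eta:=\na y-\Phi z .
\]
No other choice of $z$ is possible, so the equation to be solved is $\eta=0$. We
have $\eta_1=0$ and $\eta_i=\calD_iy$, where
$\calD_i:=\na_i-\Phi_1^{-1}\Phi_i\na_1$. By \eqref{three},
\begin{equation}\label{syzygy}
        \Phi\wedge\dn\eta=\Phi\wedge\bigl(R^\calE y+\Phi\wedge\na z\bigr)=0 .
\end{equation}
Evaluated on $(\partial_1,\partial_i,\partial_j)$, this reads
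\[
        \Phi_1(\na_i\eta_j-\na_j\eta_i)-\Phi_i\na_1\eta_j+\Phi_j\na_1\eta_i=0 .
\]
Multiplying by $\Phi_1^{-1}$ we get $\calD_i\calD_jy=\calD_j\calD_iy$. So the
operators $\calD_2,\dots,\calD_n$ commute.

Let $M_k=\{x^{k+1}=\dots=x^n=0\}$, so that $M_1=\gamma$. Since $\calD_j$
differentiates only in $x^1$ and $x^j$, it acts on sections over $M_k$ for
$j\le k$. Suppose that $y$ has been defined on $M_{k-1}$, with $\calD_jy=0$ for
$2\le j<k$. The Cauchy--Kowalevski theorem gives a unique extension to $M_k$ with
$\calD_ky=0$. For $2\le j<k$, the section $\calD_jy$ vanishes on $M_{k-1}$ and
satisfies $\calD_k\calD_jy=\calD_j\calD_ky=0$. By uniqueness it vanishes on
$M_k$. At $k=n$ we have a solution, and it is the only one because each step was
forced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Take $\calE=TM$ and $\Phi=C$. The conditions \eqref{three} follow from
\eqref{CC}, Proposition~\ref{compat} and $C\wedge R=R\wedge C=0$. By
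Corollary~\ref{cons}, the solutions of $\na Y=CZ$ are exactly the symmetries.
\end{proof}

\subsection{The hodograph method}
For completeness we include the deduction of the hodograph formula from
Theorem~\ref{main}(ii). The argument is that of \cite{T,LPVG2,AL}.

\begin{corollary}[{\cite[Theorem 4.6]{AL}}]
Let \eqref{Fsys} be integrable, and let $\varphi(x)$ be an analytic curve with
$\varphi'(x_0)$ invertible for $\circ$. Let $Y$ be the unique symmetry that
equals $xe+t_0X$ at $\varphi(x)$, for $x$ near $x_0$. Then the equation
\[
        Y(u)=x\,e(u)+t\,X(u)
\]
defines, near $(x_0,t_0)$, the unique analytic solution of \eqref{Fsys} with
$u(x,t_0)=\varphi(x)$.
\end{corollary}

\begin{proof}
Put $G=Y-xe-tX$ and $Z=\na_eY-t\,\na_eX$, with $x,t$ as parameters. By
Corollary~\ref{cons}, $\na_UG=Z\circ U$, so $C_Z$ is the Jacobian of $G$ at each
of its zeros. Differentiating $G=0$ along $\varphi$ at $t=t_0$ gives
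$Z\circ\varphi'=e$, so this Jacobian is invertible there. The implicit function
theorem yields $u(x,t)$ with $u(x,t_0)=\varphi(x)$. Differentiating $G=0$ in $x$
and $t$ gives $Z\circ u_x=e$ and $Z\circ u_t=X$, whence $u_t=X\circ u_x$. The
solution is unique because \eqref{Fsys} and $\varphi$ determine its Taylor
series.
\end{proof}

\section{Conservativity is equivalent to integrability in the analytic setting}

For a torsionless connection, a one-form $\omega$ and an operator field $L$, the
Leibniz rule gives
\begin{equation}\label{dLw}
d(L^*\omega)(U,V)=(\na_U\omega)(LV)-(\na_V\omega)(LU)
        +\omega\bigl((\dn L)(U,V)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let the system be locally conservative; analyticity is not needed here. Let
$\na'$ be the flat torsionless connection with affine coordinates
$h^1,\dots,h^n$. Since $A=\sum_adF^a\otimes\partial/\partial h^a$, we have
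$d_{\na'}A=0$. Proposition~\ref{change} gives $R\wedge C=R'\wedge C=0$.

Conversely, let the data be analytic and let $R\wedge C=0$. Take $\calE=T^*M$
with the dual connection, whose curvature is $-R^*$, and put $\Phi(U)=C_U^*$.
Transposing $C\wedge C=0$, $\dn C=0$ and $R\wedge C=0$ gives \eqref{three}. Apply
Theorem~\ref{ext} along the integral curve of $e$ through a given point $p$,
where $\Phi(e)$ is the identity. We obtain one-forms $\omega^1,\dots,\omega^n$,
independent at $p$, and one-forms $\zeta^a$ such that
\[
        (\na_U\omega^a)(V)=\zeta^a(U\circ V).
\]
Both $\zeta^a(U\circ V)$ and $\zeta^a(U\circ X\circ V)$ are symmetric in $U,V$.
Hence \eqref{dLw}, with $L=\mathrm{Id}$ and with $L=A$, shows that $\omega^a$ and
$A^*\omega^a$ are closed. Their local primitives are the required $h^a$ and
$F^a$.
\end{proof}

\section{Novikov's conjecture for cyclic F-systems}

Here analyticity is not assumed. We recall the setting of \cite{F} and
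\cite[\S5.2]{AL}. A Hamiltonian operator of hydrodynamic type
\[
P^{ij}=g^{ij}\partial_x-g^{is}\Gamma^j_{sk}u^k_x
 +\sum_{\alpha=1}^N\epsilon_\alpha\,(W_\alpha u_x)^i\,\partial_x^{-1}\,
 (W_\alpha u_x)^j,\qquad \epsilon_\alpha=\pm1,
\]
is given by a metric $g$, with Levi-Civita connection $\na^g$ and Christoffel
symbols $\Gamma^j_{sk}$, and by commuting $g$-self-adjoint operator fields
$W_\alpha$ such that $d_{\na^g}W_\alpha=0$ and
\begin{equation}\label{gauss}
R^g(U,V)Z=\sum_\alpha\epsilon_\alpha
 \bigl(g(W_\alpha V,Z)\,W_\alpha U-g(W_\alpha U,Z)\,W_\alpha V\bigr).
\end{equation}
The operator is local when $N=0$. A density $h$ is \emph{admissible} if
$W_\alpha^*dh=df_\alpha$ for some functions $f_\alpha$. The system
$u^i_t=P^{ij}\partial_jh$ is then $u_t=Au_x$, with
\begin{equation}\label{ham}
        A=H+\sum_\alpha\epsilon_\alpha f_\alpha W_\alpha,
        \qquad H:=\na^g\grad h .
\end{equation}

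\begin{theorem}[{\cite[Theorem 5.16]{AL}}]
If $X$ is cyclic and $A=X\circ$ has the form \eqref{ham}, then \eqref{Fsys} is
integrable.
\end{theorem}

\begin{proof}
Since $df_\alpha(U)=g(W_\alpha U,\grad h)$, equation \eqref{gauss} gives
\[
        d_{\na^g}A=R^g\grad h+\sum_\alpha\epsilon_\alpha\,df_\alpha\wedge W_\alpha=0 .
\]
By Proposition~\ref{change}, it suffices to prove that $R^g\wedge C=0$.

Formula \eqref{dLw} for $\na^g$, with $\omega=dh$ and $L=W_\alpha$, gives
$g(HU,W_\alpha V)=g(HV,W_\alpha U)$. As $H$ and $W_\alpha$ are self-adjoint, they
commute. Thus $A$ is self-adjoint and commutes with $W_\alpha$. By
Lemma~\ref{cyc}, $g(W_\alpha V,Z)=\theta_\alpha(V\circ Z)$ for a one-form
$\theta_\alpha$. Now \eqref{gauss} says that $R^g=K\wedge C$, where
$K(U)Z:=\sum_\alpha\epsilon_\alpha\theta_\alpha(Z)\,W_\alpha U$. Hence
$R^g\wedge C=0$ by \eqref{CC}.
\end{proof}

\section{Conclusions}
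The integrability theory of a cyclic F-system rests on three equations:
\[
        C\wedge C=0,\qquad \dn C=0,\qquad R\wedge C=0 .
\]
The proof shows where each hypothesis is needed.
\begin{itemize}
\item The Hertling--Manin identity is used only to prove the second equation.
\item Analyticity enters Theorem~\ref{main} only through Theorem~\ref{ext}.
\item Cyclicity plays no role in the construction of symmetries and conservation
laws once the three equations hold. Theorem~\ref{main}(ii) and the converse in
(iii) therefore remain valid for every analytic F-system that admits an analytic
torsionless connection satisfying them together with $\dn(X\circ)=0$. We do not
address the question of when a non-cyclic system admits such a connection.
\end{itemize}

\end{document}
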